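\documentclass[a4paper,10pt]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newtheorem{myclaim}{Claim}

\title{Schnyder woods in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We show that every triangulation of an orientable surface of positive genus has a Schnyder wood. This was conjectured by Gon\c{c}alves, Knauer and L\'ev\^eque. For orientable surfaces it strengthens the theorem of Albar, Gon\c{c}alves and Knauer on orientations whose outdegrees are positive multiples of three, and extends it to non-simple triangulations. We also show that the companion conjecture on essentially $3$-connected maps fails in every genus at least two.
\end{abstract}

\section{Introduction}

Our terminology for graphs on surfaces follows~\cite{MT}, and surfaces are oriented unless stated otherwise. A \emph{map} is a cellular embedding of a multigraph in a closed surface. A \emph{triangulation} is a map whose faces have length three and whose lift to the universal cover is a simple graph. Thus loops and parallel edges are allowed, as long as no loop is contractible and no two edges are homotopic. A triangulation of genus $g$ with $n$ vertices has $3n+6(g-1)$ edges and $2n+4(g-1)$ faces.

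Albar, Gon\c{c}alves and Knauer~\cite{AGK} settled a conjecture of Bar\'at and Thomassen~\cite{BT} by proving that every simple triangulation of Euler genus at least $2$, orientable or not, has an orientation in which all outdegrees are positive multiples of three. They asked whether such an orientation can be given the coloring that Schnyder~\cite{Sch89,Sch90} found in the plane. A \emph{Schnyder wood} of a triangulation of positive genus is an orientation of the edges, together with a coloring of the edges by $\Z_3$, such that at every vertex:
\begin{itemize}
\item[-] the outdegree is a positive multiple of three,
\item[-] the outgoing edges have colors $0,1,2,0,1,2,\ldots$ in counterclockwise order,
\item[-] each incoming edge of color $i$ lies between an outgoing edge of color $i+1$ and the next outgoing edge in counterclockwise order.
\end{itemize}
Gon\c{c}alves, Knauer and L\'ev\^eque~\cite{GKL} developed the theory of these objects and made two conjectures on their existence. The first one is the following.

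\begin{conjecture}\label{conj:tri}
Every triangulation of an orientable surface of genus $g\ge 1$ has a Schnyder wood.
\end{conjecture}

The case $g=1$ is a theorem of Gon\c{c}alves and L\'ev\^eque~\cite{GL}; see also~\cite{GKL,CFKP}. For $g\ge2$, the best result we know of is due to Suagee~\cite{Sua}, who proved the conjecture for triangulations of edge-width at least $40(2^g-1)$. The woods of Castelli Aleardi, Fusy and Lewiner~\cite{CFL} exist in every genus, but they relax the local rule. We prove the conjecture in full.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:tri} holds for every $g\geq 1$.
\end{theorem}

Forgetting the colors gives the orientable case of~\cite{AGK}, now without the assumption of simplicity. This extension was also expected in~\cite{GKL}. The local rule refers to an orientation of the surface, and we do not treat non-orientable surfaces.

The second conjecture of~\cite{GKL} concerns arbitrary maps. A \emph{Schnyder labeling} of a map labels its angles by $\Z_3$ so that the four angles around each edge either have the same label, or have labels $i-1,i,i,i+1$ in clockwise order for some $i$. A map is \emph{essentially $3$-connected} if its lift to the universal cover is $3$-connected.

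\begin{conjecture}\label{conj:maps}
A map on an orientable surface of genus $g\ge 1$ has a Schnyder labeling with no monochromatic vertex and no monochromatic face if and only if it is essentially $3$-connected.
\end{conjecture}

This statement implies Conjecture~\ref{conj:tri}. It is true on the torus~\cite{GL}, and its ``only if'' part is true in every genus~\cite{GKL}. However, Theorem~\ref{thm:main} does not extend this far.

\begin{theorem}\label{thm:counter}
For every $g\ge2$, Conjecture~\ref{conj:maps} has counterexamples of genus $g$ that are simple and have arbitrarily large face-width.
\end{theorem}

We work with the angle labelings of~\cite{Sch90,GKL}, and view them as correspondence colorings~\cite{DP} of the dual graph. The Brooks-type theorem of Bernshteyn, Kostochka and Pron~\cite{BKP} then provides the local rule, possibly with sinks, and the main work is to avoid the sinks. To this end we remove the faces around one vertex at a time, an idea that goes back to canonical orderings~\cite{FPP} and was used on surfaces in~\cite{CFL,AGK}. As in~\cite{AGK}, we first discard non-trivial triangular disks and locate the topology by means of a maximal disk.

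\section{Preliminaries}\label{sec:prelim}

In this section and the next, $T$ is a triangulation of genus $g\ge 2$. In particular, it has at least six faces.

A \emph{patch} is a connected surface obtained from some faces of $T$ by gluing them along some of the edges they share. Its vertices and edges are those of this abstract surface. So a vertex of $T$ may have several copies in a patch, and an edge of $T$ may give two boundary edges. The only patch without boundary is $T$. Edges that are not on the boundary are \emph{inner}, and boundary edges are directed so that the patch lies on their left. If $U$ is a set of faces of a patch $K$, then $K-U$ consists of the other faces, glued as in $K$. Its components are patches.

A \emph{disk} is a patch homeomorphic to a closed disk. Since the universal cover of $T$ is simple, every disk has at least three boundary edges. Consequently, the graph of a disk is simple, and no face is glued to itself.

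A \emph{labeling} of a patch assigns elements of $\Z_3$ to its angles so that every face reads $0,1,2$ counterclockwise. Each face has three labelings, which differ by constants. The \emph{value} of a side of a face is the label of the opposite angle, so values also increase counterclockwise around a face. A labeling is \emph{proper} if the two sides of each inner edge have different values. It \emph{serves} a vertex if the angles at this vertex do not all have the same label. A vertex with a loop is served by every labeling, because some face has two angles at it.

Given a proper labeling, direct each inner edge so that its values are $y$ on the left and $y+1$ on the right, for some $y$, and color it $y+2$. Both angles at its head then have label $y+2$, while the angles at its tail have labels $y,y+1$ in counterclockwise order. Thus, turning counterclockwise around a vertex, the label increases by one at each outgoing edge and does not change at incoming edges. It follows that \emph{a proper labeling of $T$ that serves every vertex yields a Schnyder wood}. These are exactly the labelings asked for in~\cite{GKL}.

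A \emph{constraint} on a patch $K$ is a map $a$ from its boundary edges to $\Z_3$. A labeling \emph{respects} $a$ if no boundary edge $e$ has value $a(e)$. A \emph{solution} is a proper labeling that respects $a$ and serves all interior vertices. We say that a boundary edge is \emph{left open} if the condition on its value is dropped.

Solutions will be built in stages. A labeling of a set $U$ of faces of $K$ is \emph{admissible} if it is proper, respects $a$, and serves every interior vertex of $K$ that is incident to $U$ and has no loop. Its values act as constraints on the new boundary edges of $K-U$. If every component of $K-U$ has a solution for these constraints, then $K$ has a solution.

A vertex of $K$ is \emph{anchored} if it lies on the boundary or has a loop. A \emph{chord} is an inner edge whose ends are anchored. Cutting $K$ along all its chords splits it into patches without chords, the \emph{pieces} of $K$. Their boundary edges that come from chords are called \emph{ports}. Two consecutive boundary edges of a piece are never the two sides of one chord, since their common vertex would then be an interior vertex of $K$ without a loop. Let $\Gamma(K)$ be the multigraph whose nodes are the pieces and whose edges are the chords. Loops and pairs of parallel edges of $\Gamma(K)$ count as cycles, and its bridges are the \emph{separating} chords.

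Our first lemma is a variant of Schnyder's theorem.

\begin{lemma}\label{lem:corners}
Let $D$ be a disk with three distinguished boundary vertices, the \emph{corners}, such that every chord has a corner strictly on each side. For each $c\in\Z_3$, there is a proper labeling of $D$ that serves all vertices except the corners and gives the values $c,c+1,c+2$, in this order, to the three boundary paths between corners. All angles at a corner are labeled with the value of the opposite path.
\end{lemma}
\begin{proof}
Let $d(v)$ be $3$ at interior vertices, $0$ at corners, and $1$ at the other boundary vertices. By Euler's formula, $\sum_v d(v)$ is the number of inner edges. By Hakimi's theorem~\cite{Hak}, the inner edges have an orientation with outdegrees $d$, provided that every vertex set $W$ spans at most $\sum_{v\in W}d(v)$ of them.

Let $W$ consist of $n$ interior and $w$ boundary vertices, $\kappa$ of which are corners. The required bound is $3n+w-\kappa$. If $w\le2$ and $n\ge1$, then $W$ spans at most $3n$ edges by planarity. If $w\le 2$ and $n=0$, the bound holds because no chord joins two corners. Let $w\ge3$. A chord joining two cyclically consecutive boundary vertices of $W$ cuts off a corner that is not in $W$, so there are at most $3-\kappa$ such chords. The other inner edges spanned by $W$, together with an outer cycle through the $w$ boundary vertices, form a simple plane graph. So there are at most $3n+w-3$ of them, and the bound follows.

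Label one face, and propagate the labeling across inner edges so that it induces this orientation. This is consistent, because $D$ is a disk and the outdegrees of interior vertices are divisible by three. Along the boundary, the value increases by $1-d(v)$ at each vertex $v$. The statement follows after adding a constant to all labels.\hfill\qed
\end{proof}

Let $b$ be a boundary vertex of a patch, and let $bp_1,\ldots,bp_s$ be its edges in counterclockwise order. Thus $bp_1$ is the boundary edge leaving $b$, and $bp_s$ is the one entering $b$. Let $f_k$ be the face $bp_kp_{k+1}$. A \emph{fan} is a sequence $f_i,\ldots,f_{j-1}$, and its \emph{link} is the walk $p_i\cdots p_j$. To \emph{give the label $c$} to a fan is to label its angles at $b$ by $c$. Then:
\begin{itemize}
\item[-] the edges of the link have value $c$,
\item[-] $bp_i$ has value $c-1$ and $bp_j$ has value $c+1$,
\item[-] for $i<k<j$, the two sides of $bp_k$ have different values and $p_k$ is served.
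\end{itemize}
We call $b$ \emph{clean} if $p_2,\ldots,p_{s-1}$ are distinct interior vertices, except that we allow $p_2=p_{s-1}$ when the boundary component of $b$ is a loop. The set of all faces at $b$ is denoted by $U_b$.

\begin{lemma}\label{lem:fan}
Let $b$ be a clean vertex of a patch $K$ that is not a single face. Then $K-U_b$ is homeomorphic to $K$. For every constraint, $U_b$ has an admissible labeling in which all new boundary edges have the same value.
\end{lemma}
\begin{proof}
The new boundary edges are distinct, as no interior vertex has degree two, and removing $U_b$ pushes the boundary of $K$ onto them. If $b$ is not on a boundary loop, give the fan $U_b$ a label $c$. Each of the two boundary edges at $b$ excludes only one choice of $c$. If $b$ is on a boundary loop $e$, then $f_1=f_{s-1}$ is the face at $e$. Give any label $c$ to $f_2,\ldots,f_{s-2}$, and give $e$ a value different from $c$ and $a(e)$. This is proper, and it serves $p_2$, which receives the labels $c+1$ and $c-1$.\hfill\qed
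\end{proof}

Finally, we state the form of Brooks' theorem that we need.

\begin{lemma}\label{lem:brooks}
If the dual graph of a patch is $2$-connected and is not a cycle, then every constraint is respected by some proper labeling.
\end{lemma}
\begin{proof}
Each boundary edge excludes one labeling of its face, so each face retains at least as many labelings as its degree in the dual graph. Each inner edge forbids a matching between the labelings of its two faces. By~\cite{BKP}, such a problem on a $2$-connected multigraph is solvable unless the multigraph arises from a complete graph or a cycle by giving all edges the same multiplicity. With maximum degree at most three, the only exceptions besides cycles are $K_4$ and the triple edge. In both cases the patch would be $T$, which has at least six faces.\hfill\qed
\end{proof}

\section{Proof of Conjecture~\ref{conj:tri}}

By~\cite{GL} it suffices to treat genus $g\ge2$. Suppose that $T$ has no proper labeling serving every vertex, and that it has as few faces as possible with this property. Then
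\begin{equation}\label{eq:reduced}
\text{every disk with three boundary edges is a single face.}
\end{equation}
Indeed, we could otherwise replace such a disk by a face, label the smaller triangulation, and fill the disk in again by Lemma~\ref{lem:corners}.

\subsection{Outline}

A patch $K$ is \emph{thin} if
\begin{itemize}
\item[-] all its pieces are disks,
\item[-] every piece on a cycle of $\Gamma(K)$ is a single face, and
\item[-] no two cycles of $\Gamma(K)$ share a piece.
\end{itemize}
A thin patch consists of disks and annuli glued in a tree-like way along single edges, so it is planar. Thin patches play the role of the Gallai trees in list coloring, and the core of the proof is that they are the only obstacles.

\begin{proposition}\label{prop:main}
Let $K$ be a patch with at least one anchored vertex. If $K$ is not thin, then it has a solution for every constraint.
\end{proposition}

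After some lemmas in Section~\ref{sub:disks}, we describe in Section~\ref{sub:thin} what a thin patch without a solution looks like. Proposition~\ref{prop:main} is proved in Section~\ref{sub:nonthin}: removing any suitable fan from a minimal counterexample leaves such a thin patch, and this determines the counterexample almost completely. If $T$ has a loop, the proposition applies to $T$ itself. Otherwise, in Section~\ref{sub:start} we label a first set of faces in such a way that the rest of $T$ has a solution.

\subsection{Disks and strips}\label{sub:disks}

We begin with a substitute for Lemma~\ref{lem:fan} when there is no clean vertex. Let $K$ be a patch with boundary and without clean vertices, and let $b$ be a boundary vertex. Let $j\ge2$ be the smallest index such that $p_j$ is on the boundary, or $p_j=p_i$ for some $2\le i<j$. Then $j<s$. The \emph{pinch arc} of $b$ is the chord $bp_j$ in the first case, and the union of the edges $bp_i$ and $bp_j$ in the second. The \emph{pinch fan} of $b$ is $f_1,\ldots,f_{j-1}$.

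\begin{lemma}\label{lem:pinch}
The pinch arc $\alpha$ does not cut off a disk from $K$. If $U$ is the pinch fan, then $K-U$ is homeomorphic to $K$ cut along $\alpha$. If $\alpha$ has two edges, then the closed link $p_i\cdots p_j$ is a boundary component of $K-U$.
\end{lemma}
\begin{proof}
If some chord cuts off a disk, take this disk minimal. It has no chord, so its boundary vertices other than the ends of the cutting chord are clean in $K$. Hence no chord cuts off a disk.

Suppose that $\alpha$ has two edges and cuts off a disk $\Delta$. As $\Delta$ has at least three boundary edges, it contains the whole boundary component of $b$. Any other vertex of this component is clean, because $\Delta$ is simple and an inner edge from that vertex to the boundary of $K$ would cut off a disk. If there is no other vertex, then $\Delta$ is a face by~\eqref{eq:reduced}, and $b$ is clean. Both cases are impossible.

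After cutting along $\alpha$, the set $U$ consists of all faces at one or two clean copies of $b$, so Lemma~\ref{lem:fan} applies. If $\alpha$ has two edges, then the copy of $b$ between them lies on a boundary component of length two, which is replaced by $p_i\cdots p_j$.\hfill\qed
\end{proof}

\begin{lemma}\label{lem:root}
A disk has a solution whenever one boundary edge $r$ is left open. If the constraints on the other edges read $c,\ldots,c,c+1,\ldots,c+1$ along the boundary, where one block may be empty, then the value of $r$ can be chosen among the constraints that occur.
\end{lemma}
\begin{proof}
We use induction. If there is a chord, first solve the side not containing $r$ with the chord left open, and then the other side. If there is no chord, take a boundary vertex $b$ that is not on $r$. It is clean, so we can label $U_b$ and remove it, unless $U_b$ is the whole disk. For the second statement, give $U_b$ the label $a(e)$, where $e$ is the boundary edge entering $b$. This respects both constraints at $b$. In both induction steps the sequence of constraints keeps its form and acquires no new element.\hfill\qed
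\end{proof}

A \emph{strip} is a patch whose dual graph is a cycle. Each of its faces has one boundary edge, which lies either on the left or on the right side of this cycle. A strip is an annulus, unless all boundary edges are on the same side. In that case it is a \emph{wheel}, formed by the faces around one interior vertex. The next lemma is an instance of the usual analysis of cycles with lists of size two~\cite{ERT,KO}.

\begin{lemma}\label{lem:strip}
Call a constraint on a strip \emph{blocking} if no proper labeling respects it. Let $a$ be blocking.
\begin{itemize}
\item[(i)] If two consecutive faces have their boundary edges on the same side, say $e$ followed by $e'$ along the boundary, then $a(e')=a(e)-1$.
\item[(ii)] The lengths of the two sides differ by at least $3$.
\item[(iii)] Any other blocking constraint differs from $a$ on every boundary edge.
\end{itemize}
\end{lemma}
\begin{proof}
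Let $\lambda$ be the labeling that gives each boundary edge $e$ the value $a(e)$. Suppose that $\lambda$ gives different values to the two sides of an edge between faces $f$ and $h$. Label $f$ so that this edge takes the value that $\lambda$ gives it in $h$. This respects $a$. Now label the faces one by one around the strip, ending with $h$. Each face has at most two excluded labelings; for $h$ this holds because $f$ and the boundary edge exclude the same one. So $a$ is not blocking.

Hence $\lambda$ gives equal values to the two sides of every inner edge. This implies (i). It also shows that $\lambda$ is determined by one face, which implies (iii). Let $L$ and $R$ be the lengths of the sides. From one inner edge to the next, the value of $\lambda$ changes by $+1$ or $-1$, according to the side of the boundary edge in between. So $L\equiv R \pmod 3$. Moreover $L+R$ is odd, since otherwise we could add $1$ and $2$ alternately to the faces of $\lambda$. This gives (ii).\hfill\qed
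\end{proof}

A constraint on a wheel is \emph{decreasing} if it drops by one from each boundary edge to the next.

\begin{lemma}\label{lem:wheel}
A wheel has a solution for every constraint that is neither constant nor decreasing.
\end{lemma}
\begin{proof}
The values of the boundary edges are the labels at the center. If $a$ takes all three values, then every labeling that respects $a$ serves the center, and Lemma~\ref{lem:strip}(i) provides a proper one. If $a$ takes exactly the values $c$ and $c+1$, then some edge with constraint $c+1$ is followed by one with constraint $c$. Give them the values $c$ and $c+1$ respectively, and give $c+2$ to all others.\hfill\qed
\end{proof}

\begin{lemma}\label{lem:small}
Let $D$ be a disk without chords and with at least four boundary edges. Let $f,f'$ be two of these edges, such that each of the two boundary paths between them has at most two edges. With $f$ and $f'$ left open, the solutions realize at least three pairs $(y,y')$ of values on $f,f'$, including one with $y\ne y'$.
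\end{lemma}
\begin{proof}
By Lemma~\ref{lem:corners}, we can realize every cyclic sequence of boundary values that increases by one at three vertices and is constant otherwise. For each of the six pairs with $y\neq y'$, the value has to rise by $1$ along one of the two paths and by $2$ along the other.

Consider a path with two edges and constraints $(a_1,a_2)$. To rise from $c$ to $c+1$ we may use the values $(c,c)$, $(c,c+1)$ or $(c+1,c+1)$. All three fail only if $(a_1,a_2)=(c,c+1)$. To rise from $c$ to $c+2$ we may use $(c,c+1)$, $(c+1,c+1)$ or $(c+1,c+2)$. All three fail only if $(a_1,a_2)=(c+1,c+1)$. So this path excludes at most one of the six pairs. The same holds for a path with one edge. If both paths are non-empty, four pairs remain.

If one path is empty, the other has two edges. At least two of the three pairs that rise by $1$ across the empty path are then realized. A third pair is $(c,c)$, with values $(c+1,c+2)$ on the other path, as each of its two edges excludes only one $c$.\hfill\qed
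\end{proof}

\subsection{Thin patches}\label{sub:thin}

In a thin patch $K$, the faces of each cycle of $\Gamma(K)$ form an annular strip. We call these the \emph{strips of $K$}. Every boundary edge of such a strip is a boundary edge or a separating chord of $K$.

\begin{lemma}\label{lem:thin}
Let $K$ be a thin patch.
\begin{itemize}
\item[(i)] $K$ has a solution whenever one boundary edge is left open.
\item[(ii)] Suppose that $K$ has no solution for $a$. Then for each separating chord $e$ there is a value $a(e)$ that $e$ takes in every solution of either side of $e$, with $e$ left open. This extension of $a$ is blocking on every strip of $K$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), treat the pieces in order of decreasing distance in $\Gamma(K)$ from the one containing the open edge. Each piece then has an edge that can be left open, and Lemma~\ref{lem:root} applies.

For (ii), both sides of $e$ have solutions by (i). Two solutions with different values on $e$ would combine into a solution of $K$, so there is only one value. Likewise, a proper labeling of a strip that respects the extension would combine with solutions of the parts attached to the strip.\hfill\qed
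\end{proof}

Note that $a(e)$ is determined by the constraints on just one side of $e$. If this side is a disk on which the constraint is constant, then $a(e)$ is that constant, by Lemma~\ref{lem:root}.

For a boundary vertex $v$ with entering edge $e$ and leaving edge $e'$, let $\delta(v)\in\{0,1,2\}$ be congruent to $a(e')-a(e)$. The sum of $\delta$ over each boundary component is divisible by three.

\begin{lemma}\label{lem:jumps}
A thin patch that is not a disk has a solution if $\sum_v\delta(v)\le3$.
\end{lemma}
\begin{proof}
Take a counterexample $K$ with fewest faces, and extend $a$ as in Lemma~\ref{lem:thin}. Suppose that a chord $e$ cuts off a disk. Removing this disk and constraining $e$ by $a(e)$ leaves a thin patch without a solution. We show that $\sum\delta$ does not increase, contrary to minimality.

This is clear if $e$ is a loop. Otherwise, let $\sigma$ be the old sum over the boundary path replaced by $e$, ends included, and let $\sigma'$ be the new sum over the two ends of $e$. Then $\sigma'\le4$ and $\sigma'\equiv\sigma\pmod3$, so $\sigma'\le\sigma$ if $\sigma\ge2$. If $\sigma\le1$, then by Lemma~\ref{lem:root} the value $a(e)$ occurs as a constraint on the path, and $\sigma'=\sigma$.

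So no chord cuts off a disk. Hence either $K$ is a strip, or it has two strips that are each incident to only one separating chord. By Lemma~\ref{lem:strip}(ii), each strip has at least three pairs of consecutive faces with boundary edges on the same side. By Lemma~\ref{lem:strip}(i), each such pair gives a vertex with $\delta=2$, unless one of its two edges is a separating chord. One chord affects at most two pairs. Thus $\sum\delta\ge4$ in both cases.\hfill\qed
\end{proof}

\subsection{Patches that are not thin}\label{sub:nonthin}

We now prove Proposition~\ref{prop:main}. Let $K$ be a counterexample with fewest faces, and let $a$ be a constraint without a solution. Minimality and Lemma~\ref{lem:thin}(i) have two consequences.
\begin{itemize}
\item[(A)] Every patch with fewer faces than $K$ has a solution whenever one boundary edge is left open.
\item[(B)] If a non-empty set $U$ of faces has an admissible labeling, then some component of $K-U$ has no solution for the resulting constraint, and is therefore thin.
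\end{itemize}

\begin{myclaim}\label{cl:union}
Let $K_0\neq K$ be a connected union of pieces, glued along all chords between them. Then $K_0$ is thin.
\end{myclaim}
\begin{proof}
Solve each component of $K-K_0$ by (A), leaving open one of its edges towards $K_0$ and constraining the others arbitrarily. This labeling is admissible, so (B) applies.\hfill\qed
\end{proof}

Suppose that all pieces are disks and that all pieces on cycles of $\Gamma(K)$ are faces. Then two cycles share a face, and by Claim~\ref{cl:union} the patch $K$ consists of the faces of these two cycles. All its vertices are anchored, so Lemma~\ref{lem:brooks} gives a solution. This is a contradiction.

Hence some piece is not a disk, or some piece with at least four boundary edges lies on a cycle of $\Gamma(K)$. We exclude the two possibilities in turn.

\begin{myclaim}\label{cl:notdisk}
Some piece of $K$ is not a disk.
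\end{myclaim}
\begin{proof}
Suppose that all pieces are disks. Among the cycles of $\Gamma(K)$ that contain a piece with at least four boundary edges, take a shortest one, and let $P$ be such a piece on it. By Claim~\ref{cl:union}, $K$ consists of the pieces of this cycle. So one of the following holds.
\begin{itemize}
\item[(a)] $K$ is obtained from $P$ by gluing one or more pairs of boundary edges.
\item[(b)] $P$ has exactly two ports, and they lead to the connected patch $Q=K-P$.
\item[(c)] $Q=K-P$ is a single piece, joined to $P$ by $t\ge3$ chords, and $K$ has no other chord.
\end{itemize}

The \emph{apex} of a boundary edge of $P$ is the third vertex of its face. It is an interior vertex of $P$, since $P$ has no chord. By~\eqref{eq:reduced}, an interior vertex adjacent to both ends of a boundary edge is its apex. In particular, if an interior vertex is adjacent to all boundary vertices, then $P$ is a wheel.

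Every boundary vertex $z$ of $P$ is clean in $P$. By Lemma~\ref{lem:fan}, the set $U_z$ of faces of $P$ at $z$ has an admissible labeling. We use the following observation.
\begin{itemize}
\item[($*$)] If $K-U_z$ is connected, and a port $f$ of $P$ is still a side of a non-separating chord in $K-U_z$, then the apex of $f$ is adjacent to $z$.
\end{itemize}
Indeed, $K-U_z$ is thin by (B). So its piece at $f$ is a face, and the apex of $f$ has become anchored.

Let $f,f'$ be a glued pair in case (a), or the two ports in case (b). By ($*$), both apexes are adjacent to every boundary vertex of $P$ that is not on $f$ or $f'$. If one of the two boundary paths between $f$ and $f'$ has at least three edges, then it has an edge with two such ends. The two apexes then coincide, and $P$ is a wheel. Thus $P$ is a wheel, or Lemma~\ref{lem:small} applies to $f,f'$.

\smallskip\noindent{\bf Case (a).}
If $P$ is a wheel, Lemma~\ref{lem:brooks} gives a proper labeling of $K$ that respects $a$. It serves the center, because $f$ and $f'$ have different values. Suppose that $P$ is not a wheel, so that it has at most six boundary edges. If only one pair is glued, Lemma~\ref{lem:small} gives a solution. Otherwise $K$ has at most two boundary edges. Apply Lemma~\ref{lem:corners} to $P$, with three paths of at most two edges each. Glued edges are not consecutive, so they get different values. One of the three choices of $c$ respects $a$.

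\smallskip\noindent{\bf Case (b).}
By (A), with both ports left open, $Q$ has two solutions whose values $(u,u')$ and $(v,v')$ opposite $f,f'$ satisfy $u\ne v$. They give two constraints on $P$, and neither has a solution.

Suppose that $P$ is a wheel, with $d\ge4$ faces. The two constraints are distinct and agree outside $f,f'$. By Lemma~\ref{lem:wheel}, one is constant and the other is decreasing. Then $3$ divides $d$, and they differ on $2d/3\ge4$ edges, a contradiction.

Otherwise Lemma~\ref{lem:small} applies. Every pair $(y,y')$ realized by $P$ agrees in some coordinate with $(u,u')$ and in some coordinate with $(v,v')$. If $u'\ne v'$, only two pairs do so, contrary to Lemma~\ref{lem:small}. If $u'=v'$, then always $y'=u'$, contrary to Lemma~\ref{lem:root} with $f$ left open.

\smallskip\noindent{\bf Case (c).}
Suppose that $Q$ is not a face. Then it has a boundary vertex on at most $t-2$ ports: any boundary vertex if $t\ge4$, and an end of a boundary edge of $K$ if $t=3$. After removing the faces of $Q$ at this vertex, $P$ is still a piece on a cycle, contrary to (B).

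So $Q$ is a face, $t=3$, and $P$ contains a boundary edge of $K$. Each end of such an edge lies on at most one port, so by ($*$) it is adjacent to the apexes of all three ports. Hence these apexes coincide, and $P$ is a wheel. The three labelings of $Q$ give three constraints on $P$. None of them is constant. At most one is decreasing, as they agree on a boundary edge of $K$. Now Lemma~\ref{lem:wheel} gives a solution.\hfill\qed
\end{proof}

By Claims~\ref{cl:union} and~\ref{cl:notdisk}, $K$ has a single piece $P$, which is not a disk. Some pairs of boundary edges of $P$ may be glued in $K$. Recall that $P$ has no chord, and no loop at an interior vertex. From now on, clean vertices and fans refer to $P$. We choose a boundary vertex $b$ and a labeled set $U$ as follows.
\begin{itemize}
\item[-] If $P$ has clean vertices, let $b$ be any of them, and label $U=U_b$ by Lemma~\ref{lem:fan}.
\item[-] Otherwise, let $b$ be arbitrary and let $U$ be its pinch fan. As $P$ has no chord, we have $p_i=p_j$ for some $2\le i<j$. Give $f_1,\ldots,f_{i-1}$ a label $c_1$ that respects the constraint on $bp_1$, if there is one. Give $f_i,\ldots,f_{j-1}$ a label $c_2\in\{c_1,c_1+1\}$. Both choices of $c_2$ are proper across $bp_i$, and both serve $p_i$, which receives the labels $c_2+1$ and $c_2-1$.
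\end{itemize}
In both cases the labeling is admissible. Call the interior vertices of $P$ that are incident to $U$ \emph{new}. By (B), some component $K'$ of $K-U$ is thin and has no solution. We extend its constraint, still denoted by $a$, as in Lemma~\ref{lem:thin}.

Let $P'$ be a component of $P-U$ contained in $K'$. The pieces of $P'$ are pieces of $K'$, so $P'$ is thin, and its strips are strips of $K'$. Every chord of $P'$ has a new end. By Lemmas~\ref{lem:fan} and~\ref{lem:pinch}, $P'$ is not a disk. Being planar, it has at least two boundary components.

\begin{myclaim}\label{cl:collar}
Let $J$ be a boundary component of $P$ that avoids $b$ and lies in $P'$. Then the faces incident to $J$ form a strip of $P'$. One side of this strip is $J$, and the other is a cycle $M$ of $P$ on at least two vertices, all new. Moreover, $J$ contains a clean vertex.
\end{myclaim}
\begin{proof}
Some chord of $P'$ is incident to $J$, because the pieces of $P'$ are disks and $P'$ is not. Every such chord joins $J$ to a new vertex, so it has only one end on $J$. Going once around $J$, we therefore follow a closed trail in $\Gamma(P')$. By thinness, this trail is a cycle of faces. These faces form a strip, with $J$ on one side and a closed walk $M$ of new vertices on the other.

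The patch $P'$ is obtained from the strip by attaching disjoint patches along single edges of $M$. None of these edges is a loop. So $M$ is a cycle of $P'$ of length at least two, and its vertices lie on one boundary component of $P'$. The only new vertex that can have two copies in $P'$ is $p_i=p_j$, and its copies lie on different boundary components. Hence $M$ is also a cycle of $P$.

For a vertex $t$ of $J$, let $\ell_t$ be the number of edges of $M$ in faces at $t$. Then $\sum_t\ell_t=|M|$. If $\ell_t<|M|$, then $t$ is clean and has exactly $\ell_t+1$ neighbors on $M$. Such a vertex exists if $|J|\ge2$. If $|J|=1$, the vertex of $J$ is clean as well.\hfill\qed
\end{proof}

\begin{myclaim}\label{cl:annulus}
Suppose that $P'$ is an annulus, and that one of its boundary components $B$ consists of new boundary edges with the same constraint $c$. Then $P'$ has a unique strip. On the side facing $B$, all edges $e$ of this strip have $a(e)=c$. The other side has at least four edges.
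\end{myclaim}
\begin{proof}
The pieces of $P'$ are disks, so $\Gamma(P')$ has exactly one cycle. Each edge of the strip on the side facing $B$ either lies in $B$, or cuts off a disk of $K'$ whose other boundary edges lie in $B$. So $a(e)=c$ on this side. By Lemma~\ref{lem:strip}(i), no two consecutive faces have their boundary edges on this side. Hence the other side is at least as long, and by Lemma~\ref{lem:strip}(ii) it is longer by at least three.\hfill\qed
\end{proof}

\noindent{\bf If $P$ has a clean vertex,} then $P'=P-U$ is homeomorphic to $P$. So $P$ is planar and has at least two boundary components. Write $N(X)$ for the set of interior vertices of $P$ adjacent to $X$. By Claim~\ref{cl:collar}, every boundary component contains a clean vertex, and $N(J)\subseteq N(b)$ whenever $b$ is clean and not on $J$. Thus, if $b$ and $t$ are clean vertices on different components $I$ and $J$, then
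\[
N(I)\subseteq N(t)\subseteq N(J)\subseteq N(b)\subseteq N(I),
\]
and all these sets are equal.

With the notation of Claim~\ref{cl:collar}, every clean vertex of $J$ is therefore adjacent to all of $M$. So $\ell_t\ge|M|-1$ for every vertex $t$ of $J$, which gives $|J|(|M|-1)\le|M|$. If $|J|\ge2$, this forces $|J|=|M|=2$, contrary to Lemma~\ref{lem:strip}(ii). Hence $|J|=1$, and $|M|\ge4$ by the same lemma.

By symmetry, all boundary components of $P$ are loops, and their vertices have at least four common neighbors. As $P$ is planar, it contains no $K_{3,3}$, so there are only two components. Now $P'$ is an annulus bounded by $J$ and by the new boundary edges, which all have the same constraint. Claim~\ref{cl:annulus} gives $|J|\ge4$, a contradiction.

\smallskip
\noindent{\bf If $P$ has no clean vertex,} then by Claim~\ref{cl:collar} the patch $P'$ contains no boundary component of $P$ that avoids $b$. So its boundary consists of the two components created by the pinch arc. Hence $P'=P-U$ is an annulus, and $K'=K-U$ is connected. In particular, $K'$ has no solution for either choice of $c_2$.

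The two choices give constraints that differ only on the closed link $B=p_i\cdots p_j$, where they equal $c_2$, and on the single edge $bp_j$. By Claim~\ref{cl:annulus}, their extensions differ on the side of the strip facing $B$, and the other side has at least four edges. At most one of these edges is $bp_j$ or separates $bp_j$ from the strip in $K'$. On the remaining ones the two extensions agree. This contradicts Lemma~\ref{lem:strip}(iii), and Proposition~\ref{prop:main} is proved.\hfill\qed

\subsection{Labeling $T$}\label{sub:start}

If $T$ has a loop, then Proposition~\ref{prop:main} applies to $K=T$, which is not planar and hence not thin. So assume that $T$ has no loop. It suffices to find a non-empty set of faces with an admissible labeling, such that every component of its complement has a solution.

A \emph{pinched disk} is a disk $D$ with two boundary vertices $x',x''$ such that:
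\begin{itemize}
\item[-] $D$ is embedded in $T$, except that $x'$ and $x''$ are the same vertex $x$ of $T$,
\item[-] a curve in $D$ from $x'$ to $x''$ is non-contractible in $T$, and
\item[-] every chord of $D$ has $x'$ strictly on one side and $x''$ strictly on the other.
\end{itemize}
To see that one exists, take a maximal disk $D_0$ embedded in $T$. By Lemma~\ref{lem:fan} and maximality, $T-D_0$ has no clean vertex. Glue a pinch fan of $T-D_0$ to $D_0$ along its edge $bp_1$. Exactly one vertex now occurs twice. By Lemma~\ref{lem:pinch}, no component of the complement is a disk, so the second condition holds. Finally, as long as some chord violates the third condition, keep only a side of it that contains both $x'$ and $x''$.

Let $D$ be a maximal pinched disk, and let $K=T-D$. This surface is homeomorphic to $T$ cut along a non-contractible simple closed curve. So it has two boundary components in total, each containing one copy of $x$. Since $g\ge2$, each of its components has positive genus. If $K$ had a clean vertex $b$ that is not a copy of $x$, then $D\cup U_b$ would be a larger pinched disk. Two cases remain.

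\smallskip
\noindent{\bf 1) A copy $b$ of $x$ is clean in $K$.}
Let $bp_1$ be the boundary edge of $K$ leaving $b$. On the boundary of $D$, it is directed from $p_1$ to a copy of $x$, say $x''$. Apply Lemma~\ref{lem:corners} to $D$ with corners $x',p_1,x''$, giving the value $c$ to the path from $x'$ to $p_1$ and the value $c+1$ to the edge $p_1x''$. The vertex $x$ is served, because its two corners have different labels. The corner $p_1$ has label $c+2$.

The edges of $K$ entering and leaving $b$ now have constraints $c$ and $c+1$. So we may give the fan $U_b$ the label $c$. This puts the label $c+1$ at $p_1$ and serves it. Hence the labeling of $D\cup U_b$ is admissible. The components of $K-U_b$ have positive genus, so they have solutions by Proposition~\ref{prop:main}.

\smallskip
\noindent{\bf 2) $K$ has no clean vertex.}
Let $U$ be the pinch fan of some boundary vertex $b$ of $K$, let $\alpha$ be its pinch arc, and let $y$ be the vertex of $T$ at $p_j$. Glue $U$ to $D$ along $bp_1$. This gives a disk $D'$ in which $y$ gains one repeated occurrence, namely the vertex $y''=p_j$ of the last face of $U$.

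Take $x',x'',y''$ as corners. The chords of $D'$ are those of $D$, together with $bp_1,\ldots,bp_{j-1}$. Each of the latter has $y''$ strictly on one side. It has $x'$ or $x''$ strictly on the other side, because $T$ has no loop. So Lemma~\ref{lem:corners} applies. The resulting labeling serves $x$ as before. If $y\ne x$, it serves $y$ at its other occurrence, which is not a corner. So it is admissible.

By Lemma~\ref{lem:pinch}, no component of $T-D'=K-U$ is a disk. If $\alpha$ joins the two boundary components of $K$, then $K-U$ is connected and has positive genus, so Proposition~\ref{prop:main} applies.

Otherwise $K-U$ has three boundary components in total. The value on the boundary of $D'$ changes only at corners, so $\delta$ vanishes except at copies of $x$ and $y$. There are at most four such copies. Each boundary component contains one of them: the two created by $\alpha$ contain a copy of $y$, and the third contains a copy of $x$. So at most one component contains two copies. Since the sum of $\delta$ over a component is divisible by three, it is at most $3$ on that component and $0$ on the others. Hence every component of $K-U$ has a solution, by Lemma~\ref{lem:jumps} if it is thin and by Proposition~\ref{prop:main} if it is not.

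\smallskip
In both cases $T$ has a proper labeling that serves every vertex. This completes the proof of Theorem~\ref{thm:main}.\hfill\qed

\section{Disproof of Conjecture~\ref{conj:maps}}

A counting argument in~\cite{GKL} shows that maps with small vertex degrees and face lengths need edges whose four angles have the same label. We observe that triangular faces can rule out all such edges.

\begin{lemma}\label{lem:count}
Let $G$ be a map in which all vertex degrees and face lengths are at most five, and every edge lies on a triangular face. If $G$ has a Schnyder labeling with no monochromatic vertex or face, then $G$ is toroidal.
\end{lemma}
\begin{proof}
Let $G$ have $n$ vertices, $m$ edges and $f$ faces. Counterclockwise around a vertex or a face, each change of label is an increase by one~\cite{GKL}. The number of changes is therefore a positive multiple of three, and here it is exactly three. In particular, the angles of a triangular face have distinct labels. So the four angles around an edge are never all equal, and there are exactly three changes around each edge. Every pair of consecutive angles around a vertex or a face is a pair of consecutive angles around exactly one edge, and conversely. Hence $3n+3f=3m$, and the Euler characteristic is zero.\hfill\qed
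\end{proof}

To prove Theorem~\ref{thm:counter}, take a $(2g+1)\times3\times1$ box of unit cubes, and remove the $g$ cubes in even positions of its middle row. Subdivide each unit square on the surface of this solid into $N\times N$ squares. The result is a quadrangulation $M$ of genus $g$ with vertex degrees $3$, $4$ and $5$. Its face-width tends to infinity with $N$.

Let $G$ be the \emph{snub} of $M$, defined as follows. Its vertices are the angles of $M$. Two of them are joined if they are consecutive around a vertex or a face of $M$. So far this is a $4$-regular map, with one face for each vertex of $M$, one for each face of $M$, and one quadrilateral for each edge of $M$. In the quadrilateral of an edge $uv$, add the diagonal from the angle at $u$ on the left of $\overrightarrow{uv}$ to the angle at $v$ on the left of $\overrightarrow{vu}$.

Each vertex receives exactly one diagonal, so $G$ is $5$-regular. Its faces have length at most five, and every edge lies on one of the new triangles. The graph $G$ is simple, its faces are bounded by cycles, and two faces meet in at most a vertex or an edge. The lift to the universal cover inherits these properties, so it is $3$-connected. The face-width of $G$ tends to infinity with that of $M$. For $g\ge2$, Lemma~\ref{lem:count} shows that $G$ is a counterexample to Conjecture~\ref{conj:maps}.\hfill\qed

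\end{document}
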